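\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark} \rm }{\end{remark}}
\newenvironment{exa}{\begin{example} \rm }{\end{example}}
\newenvironment{prf}{{\it Proof.}}{\hfill$\Box$}

\newcommand\od{\mathrm{d}}
\newcommand\pd{\partial}
\newcommand{\dt}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\res}{\mathrm{res}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand\C{\mathbb{C}}
\newcommand\bt{\mathbf{t}}
\newcommand\bK{\mathbf{K}}
\newcommand\bL{\mathbf{L}}
\newcommand\bM{\mathbf{M}}
\newcommand\bP{\mathbf{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
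\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\fD{\mathfrak{D}}
\newcommand\fa{\mathfrak{a}}
\newcommand\ra{\rangle}
\newcommand\la{\langle}

\begin{document}
\title{Bihamiltonian Structures of the $N$-component Kadomtsev-Petviashvili Hierarchy of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $N$-component BKP hierarchy is bihamiltonian for
every $N$. Each choice of positive integers $m_1,\dots,m_N$ gives a
pencil of local Poisson brackets, and this pencil restricts to the
$(2m_1,\dots,2m_N)$-reduction of the hierarchy.

\vskip 1ex \noindent{\bf Key words}: multi-component BKP hierarchy,
bihamiltonian structure, $R$-matrix, Lam\'e equations
\end{abstract}

\section{Introduction}

The multi-component Kadomtsev-Petviashvili hierarchies of type B (BKP)
go back to Date, Jimbo, Kashiwara and Miwa \cite{DJKM}, who defined them
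by bilinear equations built from $N$ neutral free fermions. For $N=2$ the
hierarchy reduces to the Drinfeld-Sokolov hierarchies of type D
\cite{LWZ}. For general $N$ it governs the Lam\'e equations of
orthogonal curvilinear coordinates \cite{MM}, and its reductions are
among those attached to conjugacy classes of Weyl groups in \cite{KL23}.

Hamiltonian structures have been found for $N\le2$. Wu and Xu \cite{WX}
obtained a Poisson pencil for the two-component hierarchy from the
scalar Lax pair $P,\hat P$ of \cite{LWZ}. Wu \cite{Wu} then constructed
a pencil for each pair $(P^{2m},\hat P^2)$, together with its reductions
to the one-component and the Drinfeld-Sokolov hierarchies. The
dispersionless limits of such pencils lead to infinite-dimensional
Frobenius manifolds \cite{WX2}. These constructions use two types of
pseudo-differential operators, one for each component.

For $N\ge3$ matrix Lax equations are available \cite{KL98,KL23,Li}, but
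we know of no Hamiltonian structure of the full hierarchy. The nearest
results concern hierarchies with finitely many fields, obtained from
$W$-algebras of classical Lie algebras \cite{DS,FM,DKV18}. In type A
these were linked to the reduced multi-component KP hierarchy in
\cite{CDKVL}, where only the times of the components of largest order
are kept.

Our purpose is to treat all $N$ and all the times. Let
$\bt=(t^{(i)}_k)$, with $1\le i\le N$ and $k$ positive and odd, and put
$\xi=\sum_{i,k}t^{(i)}_kz^kE_i$, where $E_i$ is the $i$th diagonal
matrix unit. Fix an integer $p$ with $0\le p\le N/2$, and set
\[
q=N-p,\qquad r=N-2p.
\]
A \emph{wave function} of the $N$-component BKP hierarchy is a
$q\times N$ matrix $\psi=\big((I_q,\gamma)+O(z^{-1})\big)e^{\xi}$, with
coefficients in $\C[[\bt]]$, such that
\begin{equation}\label{bil}
\res_z\,z^{-1}\psi(\bt,z)\,\psi(\bt',-z)^T=c(\bt)\,c(\bt')^T
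\end{equation}
for some $q\times r$ matrix $c(\bt)$. The integer $p$ records how the
zero modes of the fermions are represented. For $p=0$ this is the
bilinear identity of \cite{MM}. For $p=\lfloor N/2\rfloor$ it is the
identity satisfied by a spinor-valued tau function
(Remark~\ref{rmk-tau}). The hierarchy of \cite{WX} is the case $N=2$,
$p=1$.

We take as space variable $x$ the one with
$\pd_x=\sum_i\pd/\pd t_1^{(i)}$, and show that \eqref{bil} is equivalent
to the equations
\begin{equation}\label{Lax}
\frac{\pd P_j}{\pd t^{(i)}_k}=[(P_i^k)_+,P_j],\qquad
\frac{\pd M}{\pd t^{(i)}_k}=-\big((P_i^k)_+\big)^*M-M(P_i^k)_+ .
\end{equation}
Here $P_1,\dots,P_N$ are $N\times N$ pseudo-differential operators, and
$M$ is a skew-adjoint differential operator of first order with
$P_i^*M=-MP_i$. Now choose positive integers $m_i$ and nonzero constants
$b_i$ such that the pairs $(m_i,b_i)$ are distinct. Our main result,
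Theorem~\ref{main}, gives two compatible local Poisson brackets for which
\begin{equation}\label{rec0}
\frac{\pd F}{\pd t^{(i)}_k}=\{F,H_{i,k}\}_2=b_i\{F,H_{i,k+2m_i}\}_1,
\qquad H_{i,k}=\frac{2m_i}{k}\int\mathrm{tr}\,\res\,P_i^k\,\od x .
\end{equation}
The structure is new for $N=2$ as well. It has a different space
variable from those of \cite{WX,Wu}, and it consists of finite
differential polynomials, so no completion in the derivatives is needed.

In the scalar theory $M$ is the constant operator $\pd_x$, whereas here
it is an unknown. We therefore write $\sum_ib_iP_i^{2m_i}=M^{-1}K$ and
give $K$ and $M$ opposite Adler-Gelfand-Dickey brackets. This way of
handling a ratio of operators is borrowed from the constrained KP
hierarchy \cite{Di95}. The pencil comes from a shift of $K$, as in
\cite{Dickey,WX}. For $p>0$ we also pass to gauge invariants, in the
manner of Drinfeld and Sokolov \cite{DS}.

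Section~2 contains two normal forms for skew-adjoint operators. They are
used in Section~3 to find free coordinates on the phase space, where we
also derive \eqref{Lax}. The Poisson pencil is built in Section~4 and
reduced to the phase space in Section~5. Section~6 treats the
$(2m_1,\dots,2m_N)$-reductions, and Section~7 lists some questions left
open.

\section{Pseudo-differential operators}

Let $\cA$ be either $C^\infty(S^1,\C)$ or an algebra of formal power
series, with the derivation $D=\pd_x$. Denote by $\cD$ the algebra of
operators $A=\sum_{k\le d}f_kD^k$ whose coefficients are $N\times N$
matrices over $\cA$. As usual,
\[
A_+=\sum_{k\ge0}f_kD^k,\quad A_-=A-A_+,\quad \res\,A=f_{-1},\quad
A^*=\sum_k(-D)^k\cdot f_k^T .
\]
We write $A^{-*}$ for $(A^*)^{-1}$ and $O(D^k)$ for an operator of order
at most $k$. The set $\cU=1+\cD_-$ is a group. Bold capitals stand for
diagonal operators, and $\bK_i$ is the $i$th diagonal entry of $\bK$.

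Invertible operators $g$ act on skew-adjoint ones by
$K\mapsto g^{-*}Kg^{-1}$. The infinitesimal action is denoted by
\[
\eta\cdot K=-\eta^*K-K\eta,\qquad
\eta\cdot(K,M)=(\eta\cdot K,\eta\cdot M).
\]
Over $C^\infty(S^1,\C)$ the trace
$\la A\ra=\int\mathrm{tr}\,\res\,A\,\od x$ satisfies
$\la AB\ra=\la BA\ra$ and $\la A^*\ra=-\la A\ra$. Consequently
\begin{equation}\label{mom}
\la X\,(\eta\cdot K)\ra=-2\la\eta XK\ra\qquad
\hbox{if } X^*=X,\ K^*=-K.
\end{equation}

Fix distinct pairs $(m_i,b_i)$ as in the introduction, and a total order
$\prec$ on $\{1,\dots,N\}$ such that $i\prec j$ implies $m_i\ge m_j$.
Call $\bK$ \emph{admissible} if it is skew-adjoint and each $\bK_i$ has
leading term $b_iD^{2m_i+1}$. This means that
\[
\bK_i=b_iD^{2m_i+1}+\sum_{k\le m_i}
\big(v_{i,k}D^{2k-1}+D^{2k-1}v_{i,k}\big)
\]
with arbitrary functions $v_{i,k}$. Put
\[
\cO=\{g^*\bK g\mid g\in\cU,\ \bK\hbox{ admissible}\}.
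\]

\begin{lem}\label{gauss}
{\rm(i)} Every $A\in\cO$ has a unique factorization
\[
A=(1+n)^*\bK(1+n),
\]
where $\bK$ is admissible, $n\in\cD_-$, and $n_{ij}=0$ unless
$i\prec j$. The coefficients of $n$ and $\bK$ are differential
polynomials in those of $A$, and they are free coordinates on $\cO$.

{\rm(ii)} If $A\in\cO$ and $U=O(D)$ is skew-adjoint, then $A+U\in\cO$.

{\rm(iii)} Call the $v_{i,k}$ with $k\ge2$, and the coefficients of
$D^k$ in $n_{ij}$ with $k>-2m_i$, the upper coordinates. Two elements of
$\cO$ differ by $O(D)$ if and only if they have the same upper
coordinates.
\end{lem}
\begin{prf}
We may assume that $\prec$ is the usual order. Let $\cE$ be the set of
skew-adjoint $A'$ such that $A'_{ii}$ has leading term $b_iD^{2m_i+1}$
and $A'_{ij}=O(D^{2\min(m_i,m_j)})$ for $i\ne j$. The first step of
Gaussian elimination in $A'$ produces
\[
n'_{1j}=(A'_{11})^{-1}A'_{1j}=O(D^{2m_j-2m_1-1}),
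\]
and subtracts $A'_{i1}(A'_{11})^{-1}A'_{1j}$ from $A'_{ij}$ for $i,j>1$.
The order of this correction is at most $2m_i+2m_j-2m_1-1$, which is less
than $2\min(m_i,m_j)$. By induction, $A'=(1+n')^*\bK'(1+n')$ as in (i).

Now let $A=g^*\bK g+U$ with $U=O(D)$ skew-adjoint. Factor $g=\ell v$ in
$\cU$, with $\ell$ lower triangular and $v$ upper unitriangular. Then
$A=v^*A'v$, where $A'=\ell^*\bK\ell+v^{-*}Uv^{-1}$. Since
\begin{equation}\label{lKl}
(\ell^*\bK\ell)_{ij}=\sum_{k\ge j}\ell_{ki}^*\bK_k\ell_{kj},
\qquad i\le j,
\end{equation}
we have $A'\in\cE$. Hence $A$ factors as in (i), with $1+n=(1+n')v$, and
in particular $A\in\cO$. Any such factorization is the result of Gaussian
elimination in $A$, and the pivots $\bK_i$ have constant leading
coefficients. This gives uniqueness and polynomiality, so (i) and (ii)
hold.

For (iii) let $A=u^*\bK u$ with $u=1+n$. Then $A+U=u^*(\bK+U')u$ with
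$U'=O(D)$. Elimination in $\bK+U'$ changes the pivots by $O(D)$ and gives
$n'_{ij}=O(D^{-2m_i})$. So the $i$th row of $u$ changes by
$O(D^{-2m_i})$, and the upper coordinates stay the same. The converse
follows from $A_{ij}=\sum_ku_{ki}^*\bK_ku_{kj}$.
\end{prf}

\begin{lem}\label{diag}
Let $A\in\cO$, and let $B=D+\mu+O(D^{-1})$ be skew-adjoint. There is
$s=1+s_1D^{-1}+\cdots\in\cU$ such that $s^*As$ is admissible and $s^*Bs$
is diagonal. It is unique up to a diagonal right factor, and its
coefficients can be chosen as differential polynomials in those of $A$
and $B$. For $i\prec j$, with $n$ as in Lemma~\ref{gauss},
\begin{equation}\label{s1}
\mu_{ij}=(s_1)_{ji}-(s_1)_{ij},\qquad
\res\,n_{ij}=\epsilon_{ij}(s_1)_{ji}-(s_1)_{ij},
\end{equation}
where $\epsilon_{ij}=b_j/b_i$ if $m_i=m_j$ and $\epsilon_{ij}=0$
otherwise. In particular $\epsilon_{ij}\ne1$.
\end{lem}
\begin{prf}
For the existence we may assume, by Lemma~\ref{gauss}, that $A$ is
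admissible. Then $B^{-1}A=hL_0$, where $h\in\cU$ and
$L_0=\diag(b_iD^{2m_i})$. Suppose that the off-diagonal part of $h$ is
$fD^{-k}+O(D^{-k-1})$ with $k\ge1$. Define off-diagonal operators $\eta$
and $\eta'=L_0\eta L_0^{-1}$ by
\[
\begin{array}{ll}
\eta_{ij}=f_{ij}D^{-k} & \hbox{if } m_i<m_j,\\[2pt]
\eta'_{ij}=-f_{ij}D^{-k} & \hbox{if } m_i>m_j,\\[2pt]
\eta_{ij}=(1-b_i/b_j)^{-1}f_{ij}D^{-k} & \hbox{if } m_i=m_j .
\end{array}
\]
Both are $O(D^{-k})$, and $\eta'-\eta=-fD^{-k}+O(D^{-k-1})$. Conjugating
$hL_0$ by $1+\eta$ replaces $h$ with $(1+\eta)^{-1}h(1+\eta')$, whose
off-diagonal part is $O(D^{-k-1})$. The product of all these factors
$1+\eta$ converges to some $s\in\cU$. The operator $\bL=s^{-1}B^{-1}As$
is then diagonal, with the same leading terms as $L_0$.

Skew-adjointness of $A$ and $B$ gives $\bL^*(s^*Bs)=(s^*Bs)\bL$. In the
entry $(i,j)$ with $i\ne j$, the leading terms of the two sides can agree
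only if $(s^*Bs)_{ij}=0$, because $(m_i,b_i)\ne(m_j,b_j)$. So $s^*Bs$ is
diagonal, and $s^*As=s^*Bs\,\bL$ is admissible. If $s'$ is another
solution, then $s^{-1}s'$ intertwines $\bL$ and $\bL'$, and the same
comparison shows that it is diagonal.

The first formula in \eqref{s1} is read off from the coefficient of $D^0$
in $s^*Bs$. For the second, apply the proof of Lemma~\ref{gauss} to
$g=s^{-1}$ and $U=0$. Then $\res\,v_{ij}=-(s_1)_{ij}$, and \eqref{lKl}
gives $A'_{ij}=b_j(s_1)_{ji}D^{2m_j}+O(D^{2m_j-1})$. Elimination does not
alter this leading term, so $\res\,n'_{ij}=\epsilon_{ij}(s_1)_{ji}$.
\end{prf}

\section{The $N$-component BKP hierarchy}

Matrices are divided into blocks according to $N=q+p$. Let $\fa$ be the
space of matrix functions supported in the lower left block. For a
$q\times p$ matrix $\gamma$ put
\[
\Delta=\begin{pmatrix}I_q&0\\0&I_pD\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}I_q&\gamma\\0&I_p\end{pmatrix},\qquad
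T=\Delta\Gamma .
\]
Comparing blocks, one sees that
\begin{equation}\label{cell}
S\in T\,\cU\ \hbox{ for some }\gamma
\quad\Longleftrightarrow\quad
(S\Delta^{-1})_+=1+\beta\ \hbox{ for some }\beta\in\fa .
\end{equation}
If $S=T(1+s_1D^{-1}+\cdots)$, then $\beta$ is the lower left block of
$s_1$.

\begin{defn}
Let $\cC$ be the set of collections $(M,P_1,\dots,P_N)$ of the form
\begin{equation}\label{MP}
M=S^{-*}\bM S^{-1},\qquad P_i=SE_i\bP S^{-1},\qquad\hbox{with } M_-=0 .
\end{equation}
Here $S$ satisfies \eqref{cell}, the operators $\bM$ and $\bP$ have
leading term $D$, and $\bM^*=-\bM$, $\bP^*\bM=-\bM\bP$. The phase space
$\cN\subset\cC$ is defined by $\beta=0$, that is, by $S\in\cU\Delta$.
\end{defn}

These sets do not depend on the pairs $(m_i,b_i)$. The pairs enter
through the operators
\[
L=\sum_ib_iP_i^{2m_i},\qquad K=ML=-K^* .
\]

\begin{lem}\label{coord}
The map $(M,P_1,\dots,P_N)\mapsto(K,M)$ identifies $\cC$ with the set of
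pairs such that
\begin{equation}\label{Mform}
M=\begin{pmatrix}D+J&-\gamma\\ \gamma^T&0\end{pmatrix},\qquad
J^T=-J,\qquad \gamma^T\gamma=-I_p,\qquad T^*KT\in\cO .
\end{equation}
The coefficients of the $P_i$ and of $\beta$ are differential polynomials
in those of $K$ and $M$. The condition $\beta=0$ expresses $pq$ of the
coordinates $\res\,n_{ij}$ of $T^*KT$ in terms of $\gamma$ and $J$, and
leaves all other coordinates free.
\end{lem}
\begin{prf}
By \eqref{MP} we have $T^*KT\in\cO$ and
\begin{equation}\label{symb}
\Delta^*M\Delta=
\begin{pmatrix}I_q&-\gamma\\-\gamma^T&I_p+\gamma^T\gamma\end{pmatrix}D+O(D^0).
\end{equation}
A skew-adjoint $M$ satisfying \eqref{symb} is differential exactly when
it has the form \eqref{Mform}.

Conversely, given \eqref{Mform}, apply Lemma~\ref{diag} to $A=T^*KT$ and
$B=T^*MT=D+\mu$. Put $S=Ts$, $\bM=S^*MS$ and $\bK=S^*KS$. Let $\bP_i$ be
the $2m_i$-th root of $b_i^{-1}\bM_i^{-1}\bK_i$ with leading term $D$.
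The operator $-\bM_i^{-1}\bP_i^*\bM_i$ is another such root, so it equals
$\bP_i$. A diagonal right factor in $s$ changes neither $P_i$ nor
$\beta$. This gives the inverse map.

Finally, $\mu$ depends only on $\gamma$, $\gamma_x$ and $J$. If
$i\prec j$ lie in different blocks, then one of $(s_1)_{ij}$,
$(s_1)_{ji}$ is an entry of $\beta$. By \eqref{s1}, it vanishes if and
only if $\res\,n_{ij}=\epsilon_{ij}\mu_{ij}$ (when $i>q$), or
$\res\,n_{ij}=\mu_{ij}$ (when $j>q$).
\end{prf}

\vskip 1ex
The equation $\gamma^T\gamma=-I_p$ defines a complex manifold $V$ of
dimension $pq-p(p+1)/2$. We work in a chart of $V$ whose coordinates are
some of the entries of $\gamma$, and allow differential polynomials to
depend holomorphically on them. For $p=0$ or $N=2$ the set $V$ is finite
and this proviso is void.

The \emph{fields} of $\cN$ are the coordinates of $V$, the entries of $J$
above the diagonal, and the free coordinates of $T^*KT$. They are subject
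to no relations. By Lemma~\ref{coord}, different choices of $(m_i,b_i)$
give systems of fields related by invertible differential polynomial
substitutions.

The next lemma supplies all the tangent vectors that we need.

\begin{lem}\label{tan}
Let $(K,M)\in\cC$ and $\eta\in\cD_-$. Let $U,W$ be skew-adjoint operators
such that $T^*UT$ and $T^*WT$ are $O(D^0)$. If $\eta\cdot M+W$ is a
differential operator, then $\eta\cdot(K,M)+(U,W)$ is tangent to $\cC$.
\end{lem}
\begin{prf}
Put $g=1+\ve\eta$ and
\[
K_\ve=g^{-*}(K+\ve U)g^{-1},\qquad M_\ve=g^{-*}(M+\ve W)g^{-1}.
\]
We have $gT\in T_\ve\,\cU$, where $T_\ve$ corresponds to
$\gamma+\ve\dot\gamma$ and $\dot\gamma$ is the upper right block of
$\res\,\eta$. By Lemma~\ref{gauss}(ii), $T_\ve^*K_\ve T_\ve\in\cO$.
Moreover, $M_\ve$ satisfies \eqref{symb} with $\gamma+\ve\dot\gamma$ in
place of $\gamma$. Its derivative $\dot M$ at $\ve=0$ is skew-adjoint and
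differential, so
\[
\dot M=\begin{pmatrix}\dot J&-\dot\gamma\\ \dot\gamma^T&0\end{pmatrix},
\qquad \dot J^T=-\dot J,\qquad
\dot\gamma^T\gamma+\gamma^T\dot\gamma=0 .
\]
Thus the derivative of $(K_\ve,M_\ve)$ at $\ve=0$ comes from a variation
of the coordinates in \eqref{Mform}.
\end{prf}

\vskip 1ex
For odd $k$ the operator $P_i^k$ commutes with every $P_j$ and satisfies
$P_i^k\cdot(K,M)=0$. So the equations \eqref{Lax} are induced by the
variation $\dt S=-(P_i^k)_-S$ with $\bM$ and $\bP$ fixed, and they can be
written as
\begin{equation}\label{LaxKM}
\frac{\pd(K,M)}{\pd t^{(i)}_k}=-(P_i^k)_-\cdot(K,M)=(P_i^k)_+\cdot(K,M).
\end{equation}
This variation preserves $\beta=0$. By Lemma~\ref{tan}, \eqref{Lax} is
therefore a system of evolutionary equations for the fields of $\cN$. We
now identify it with the BKP hierarchy.

\begin{thm}\label{equiv}
A matrix $\psi$ is a wave function if and only if it consists of the
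first $q$ rows of $\Phi e^\xi$, where $\Phi\in\cU\Delta$ is such that
$M=\Phi^{-*}D\Phi^{-1}$ is a differential operator and
\begin{equation}\label{Sato}
\frac{\pd\Phi}{\pd t^{(i)}_k}=-(P_i^k)_-\Phi,\qquad
P_i=\Phi E_iD\Phi^{-1}.
\end{equation}
The operators $M,P_i$ then solve \eqref{Lax}. Every formal power series
solution of \eqref{Lax} in $\cN$ arises in this way.
\end{thm}
\begin{prf}
Write $(f,h)=\res_z\,z^{-1}f(\bt,z)h(\bt',-z)^T$, and let $(f,h)_j$ be
the value of $(f,D^jh)$ at $\bt'=\bt$. The standard residue formula
\cite{Dickey} reads
\begin{equation}\label{resf}
(Ae^\xi,Be^\xi)_j=\res\,\big(AD^{-1}B^*(-D)^j\big),\qquad A,B\in\cD .
\end{equation}

\emph{From $\psi$ to $\Phi$.} Ranks are taken over the field of fractions
of $\C[[\bt]]$. At $\bt'=\bt$ the identity \eqref{bil} says
$I_q+\gamma\gamma^T=cc^T$. The kernel of this matrix has dimension at
least $q-r=p$ and lies in the image of $\gamma$. Hence
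$\gamma^T\gamma=-I_p$. It follows that $cc^T$ is a projector of rank $r$,
that $c$ has rank $r$, and that $c^T\gamma=0$.

Let $\psi_a$ be the rows of $\psi$. For $1\le j\le p$ the row
$-\sum_a\gamma_{aj}\,\pd\psi_a/\pd t_1^{(q+j)}$ is $e^\xi$ multiplied on
the left by a series with leading term $z$ times the $(q+j)$-th unit
vector. Subtract a combination of the $\psi_a$ so that the first $q$
entries of this series become $O(z^{-1})$. Appending these $p$ rows to
$\psi$ gives a square matrix $\Psi=\Phi e^\xi$ with $\Phi\in\cU\Delta$.
Applying the same operations to $c$ gives a matrix $C$ with
$(\Psi,\Psi)=C(\bt)C(\bt')^T$.

We claim that an operator $A\in\cD_-\Delta$ vanishes if, for some
$N\times r$ matrix $h$,
\[
(Ae^\xi,\Psi)_j=h\,(D^jC)^T\qquad\hbox{for all } j\ge0 .
\]
Indeed, write $A=(0,f)+O(D^{-1})$. The case $j=0$ gives
$f\gamma^T=hc^T$. Multiplying by $\gamma$ we get $f=0$, and then $h=0$.
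Now $AD^{-1}\Phi^*$ has negative order, and its negative part is zero by
\eqref{resf}. So $A=0$.

Take first $A=\pd\Phi+(P_i^k)_-\Phi$ with $\pd=\pd/\pd t_k^{(i)}$. Then
$Ae^\xi=\pd\Psi-(P_i^k)_+\Psi$, and the claim applies with
$h=\pd C-(P_i^k)_+(C)$. This proves \eqref{Sato}. Take next $A=M_-\Phi$.
Since $M\Phi D^{-1}\Phi^*=1$, formula \eqref{resf} gives
$(M\Phi e^\xi,\Psi)_j=0$, and the claim applies with $h=-M_+(C)$. Thus
$M_-=0$.

\emph{From $\Phi$ to $\psi$.} The matrix $\Psi=\Phi e^\xi$ satisfies
$\pd\Psi/\pd t_k^{(i)}=(P_i^k)_+\Psi$, so all its time derivatives are
combinations of the $D^j\Psi$. Hence $(M\Psi,\Psi)_j=0$ implies
$(M\Psi,\Psi)=0$. As functions of $\bt$, the columns of $(\Psi,\Psi)$
therefore solve
\[
My=0,\qquad \pd y/\pd t_k^{(i)}=(P_i^k)_+y .
\]
Let $y_1,y_2$ be the blocks of $y$. By \eqref{Mform}, $My=0$ gives
\[
\gamma^Ty_1=0,\qquad y_2=(\gamma_x^T-\gamma^TJ)y_1,\qquad
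Dy_1=\gamma y_2-Jy_1 .
\]
So a solution is determined by $y_1(0)\in\ker\gamma(0)^T$. Let the
columns of $c_0$ be an orthonormal basis of this kernel, so that
$c_0c_0^T=I_q+\gamma(0)\gamma(0)^T$. Put $G(\bt,\bt')=(\psi,\psi)$ and
$c(\bt)=G(\bt,0)c_0$. Then $c(0)=c_0$, and every solution has
$y_1=c(\bt)c_0^Ty_1(0)$. As $G(\bt,\bt')^T=G(\bt',\bt)$, we obtain
\[
G(\bt,\bt')=c(\bt)c_0^TG(0,\bt')=c(\bt)c(\bt')^T,
\]
which is \eqref{bil}.

\emph{The Lax equations.} Clearly \eqref{Sato} implies \eqref{Lax}.
Conversely, write the initial value of a solution of \eqref{Lax} in the
form \eqref{MP}. Since $\bM$ is skew-adjoint and $\bM\bP$ is
self-adjoint, $\bP=D+O(D^{-1})$. So $\bP=\phi D\phi^{-1}$ for a diagonal
$\phi\in\cU$. The operator $\phi^*\bM\phi$ is skew-adjoint and commutes
with $D$, so it equals $Df$, where $f\in\cU$ is even in $D$ with constant
coefficients. Then $\Phi=S\phi f^{-1/2}$ gives the initial values of $M$
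and $P_i$.

The equations \eqref{Sato} are the odd flows of the multi-component KP
hierarchy for $\Phi\Delta^{-1}$. They commute \cite{Dickey}, and so have
a formal solution with this initial value. Along it
$\pd M_-/\pd t_k^{(i)}=\big((P_i^k)_+\cdot M_-\big)_-$, so $M_-$ stays
zero. By uniqueness for \eqref{Lax} we recover the given solution.
\end{prf}

\begin{rmk}\label{rmk-tau}
Let $p=\lfloor N/2\rfloor$, and let $X_j(z)$ be the BKP vertex operator
in the times $t^{(j)}$. A tau function takes values in the spinor module
(a half-spinor space if $N$ is even) of the Clifford algebra with
$e_ie_j+e_je_i=2\dt_{ij}$. It satisfies
\[
\sum_j\res_z\,z^{-1}\,e_jX_j(z)\tau(\bt)\otimes e_jX_j(-z)\tau(\bt')
=r\,\tau(\bt)\otimes\tau(\bt').
\]
At $\bt'=\bt$ this says that $\tau$ is a pure spinor, so the vectors
$e_j\tau$ span a space of dimension $q$ wherever $\tau\ne0$. Take $q$
suitable components of the $e_jX_j(z)\tau$, renumber the indices $j$ if
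necessary, and normalize the leading term. The result is a solution of
\eqref{bil}. For $N=2$ it is
$\psi=(X_1(z)\tau,\sqrt{-1}\,X_2(z)\tau)/\tau$, and \eqref{bil} becomes
the bilinear equation considered in \cite{WX}.
\end{rmk}

\section{$R$-matrix and pairs of pseudo-differential operators}

From now on $\cA=C^\infty(S^1,\C)$. A local functional is the integral of
a differential polynomial, whose coefficients may depend on $x$. The
gradient $X_F$ of a local functional $F$ of an operator $K$ is defined by
$\dt F=\la X_F\,\dt K\ra$.

The $R$-matrix $A\mapsto A_+-A_-$ on $\cD$ is anti-symmetric and solves
the modified Yang-Baxter equation. Its quadratic bracket is the
Adler-Gelfand-Dickey bracket.

\begin{lem}[\cite{STS,Dickey,DKV15}]\label{AGD}
On the operators $K\in\cD$ of order at most $d$, the formula
\[
\{F,G\}=\la X_F\,\Pi_K(X_G)\ra,\qquad \Pi_K(X)=(KX)_+K-K(XK)_+
\]
defines a Poisson bracket.
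\end{lem}

If $K^*=-K$ and $X^*=X$, then
\begin{equation}\label{Pi}
\Pi_K(X)=(XK)_+\cdot K=-(XK)_-\cdot K,
\end{equation}
and this operator is skew-adjoint. A functional of skew-adjoint operators
can be extended by $F\big((K-K^*)/2\big)$, which has a self-adjoint
gradient. Hence the same formula, with self-adjoint gradients, is a
Poisson bracket on skew-adjoint operators (cf.~\cite{DS,WX}).

Let $\fD$ be the space of pairs $(K,M)$ of skew-adjoint operators of
order at most $2\max_im_i+1$. It contains $\cC$. A gradient on $\fD$ is a
pair $(X,Y)$ of self-adjoint operators with
$\dt F=\la X\,\dt K+Y\,\dt M\ra$. We associate to it the operator
\[
Z=XK+YM .
\]

\begin{lem}\label{pencil}
The formulae
\begin{align}
\cP_1(X,Y)&=-(XM)_-\cdot(K,M)-(Z_-\cdot M,\,0),\label{P1}\\
\cP_2(X,Y)&=-(XK)_-\cdot(K,M)+(0,\,Z_-\cdot M)\label{P2}
\end{align}
define compatible Poisson tensors on $\fD$. Their brackets are
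\begin{align}
\{F,G\}_1&=2\big\la(X_GM)_-Z_F+(Z_G)_-X_FM\big\ra,\label{br1}\\
\{F,G\}_2&=2\big\la(X_GK)_-Z_F-(Z_G)_-Y_FM\big\ra.\label{br2}
\end{align}
\end{lem}
\begin{prf}
For $\lambda\in\C$ use $K_\lambda=K-\lambda M$ and $M$ as linear
coordinates on $\fD$. In them the gradient becomes $(X,Y+\lambda X)$. The
direct sum of $\Pi$ and $-\Pi$ in these coordinates is a Poisson tensor,
with Hamiltonian vector fields
\begin{equation}\label{sum}
\dot K_\lambda=\Pi_{K_\lambda}(X),\qquad \dot M=-\Pi_M(Y+\lambda X).
\end{equation}
Since $(Y+\lambda X)M=Z-XK_\lambda$, formula \eqref{Pi} gives
\begin{align*}
\dot M&=-(XK_\lambda)_-\cdot M+Z_-\cdot M,\\
\dot K=\dot K_\lambda+\lambda\dot M
&=-(XK_\lambda)_-\cdot K+\lambda Z_-\cdot M .
\end{align*}
This is $(\cP_2-\lambda\cP_1)(X,Y)$, with no term in $\lambda^2$. So
$\cP_2-\lambda\cP_1$ is Poisson for every $\lambda$. The expressions for
the brackets follow from \eqref{mom}.
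\end{prf}

\section{Bihamiltonian representation of the $N$-component BKP hierarchy}

To bring the pencil down to $\cN$ we use the abelian group of matrix
functions $g=1+\nu$ with $\nu\in\fa$. It acts on $\cC$ by $S\mapsto gS$,
that is, by
\[
K\mapsto g^{-*}Kg^{-1},\qquad M\mapsto g^{-*}Mg^{-1}.
\]
We call these maps gauge transformations. They fix $\gamma$ and send
$\beta$ to $\beta+\nu$. Each orbit thus meets $\cN$ exactly once, and the
projection $\cC\to\cN$ is given by $g=1-\beta$. It is a differential
polynomial map by Lemma~\ref{coord}. We may therefore identify local
functionals on $\cN$ with gauge invariant local functionals on $\cC$.

By a gradient of such a functional $F$ at a point of $\cC$ we mean any
self-adjoint pair $(X,Y)$ such that $\dt F=\la X\,\dt K+Y\,\dt M\ra$ for
all variations tangent to $\cC$. The fields are differential polynomials
in the coefficients of $K$ and $M$. Hence $F$ extends to a local
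functional on $\fD$, defined near $\cC$, and gradients exist.

\begin{lem}\label{tangent}
If $(X,Y)$ is a gradient of a gauge invariant functional, then
$\cP_1(X,Y)$ and $\cP_2(X,Y)$ are tangent to $\cC$.
\end{lem}
\begin{prf}
By \eqref{mom}, invariance gives $\la\nu Z\ra=0$ for all $\nu\in\fa$. So
the upper right block of $\res\,Z$ vanishes, which means that
$\Delta^{-1}Z_-\Delta=O(D^{-1})$. Thus $\zeta=T^{-1}Z_-T$ is $O(D^{-1})$,
and
\[
T^*(Z_-\cdot M)T=\zeta\cdot(T^*MT)=O(D^0).
\]
By \eqref{sum}, the second component of $(\cP_2-\lambda\cP_1)(X,Y)$ is a
differential operator. So Lemma~\ref{tan} applies for every $\lambda$,
with $\eta=-(XK_\lambda)_-$, $U=\lambda Z_-\cdot M$ and $W=Z_-\cdot M$.
\end{prf}

\begin{lem}\label{reduce}
The formulae \eqref{br1}, \eqref{br2} define compatible Poisson brackets
on $\cN$. They are local: in terms of the fields $w^\alpha$,
\[
\{F,G\}_a=\sum_{\alpha,\alpha'}\int\frac{\dt F}{\dt w^\alpha}\,
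\cP_a^{\alpha\alpha'}\Big(\frac{\dt G}{\dt w^{\alpha'}}\Big)\,\od x,
\qquad a=1,2,
\]
where each $\cP_a^{\alpha\alpha'}$ is a differential operator of finite
order with differential polynomial coefficients.
\end{lem}
\begin{prf}
Let $F$ and $G$ be gauge invariant, and fix a bracket of the pencil. At a
point of $\cC$, the number $\{F,G\}$ is the derivative of $F$ along the
Hamiltonian vector of $G$. This vector is tangent to $\cC$ by
Lemma~\ref{tangent}, so $\{F,G\}$ does not depend on the gradient chosen
for $F$. By skew-symmetry the same holds for $G$.

If $(X,Y)$ is a gradient at some point, then $(gXg^*,gYg^*)$ is a
gradient at its image under $g$. The products $XK$, $XM$, $YM$ and $Z$
are then conjugated by $g$. Conjugation by a matrix function preserves
the trace and commutes with $A\mapsto A_-$. By \eqref{br1} and
\eqref{br2}, $\{F,G\}$ is gauge invariant.

Consequently the bracket on $\fD$ of extensions of $F$ and $G$ is an
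extension of $\{F,G\}$. Iterated brackets can then be computed on $\fD$
too, and the Jacobi identity follows from Lemma~\ref{pencil}.

Finally, extend every functional by one fixed set of differential
polynomial expressions for the fields. By the chain rule, the
coefficients of $X_F$ and $Y_F$ are linear differential expressions in
the $\dt F/\dt w^\alpha$. For two given fields only finitely many terms
contribute to the traces \eqref{br1} and \eqref{br2}. This proves
locality.
\end{prf}

\vskip 1ex
The Hamiltonian vector fields on $\cN$ are obtained from \eqref{P1} and
\eqref{P2} by adding the term $\nu\cdot(K,M)$, $\nu\in\fa$, that keeps
$\beta=0$. We can now prove the main theorem.

\begin{thm}\label{main}
Let $N\ge1$ and $0\le p\le N/2$. Let $(m_i,b_i)$, $1\le i\le N$, be
distinct pairs of a positive integer and a nonzero constant. Then the
$N$-component BKP hierarchy \eqref{Lax} is bihamiltonian with respect to
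the compatible local Poisson brackets \eqref{br1}, \eqref{br2} on $\cN$:
\begin{equation}\label{rec}
\frac{\pd F}{\pd t^{(i)}_k}=\{F,H_{i,k}\}_2=b_i\{F,H_{i,k+2m_i}\}_1,
\qquad H_{i,k}=\frac{2m_i}{k}\la P_i^k\ra,
\end{equation}
for all $i$ and all positive odd $k$. The $H_{i,k}$ are in involution for
both brackets, and those with $k<2m_i$ are Casimirs of the first one. The
two brackets are linearly independent.
\end{thm}
\begin{prf}
The functional $H_{i,k}=\frac{2m_i}{k}\la\bP_i^k\ra$ is local and gauge
invariant. Put
\[
Q=b_i^{-1}SE_i\bP^{k-2m_i}S^{-1}.
\]
Then $QL=LQ=P_i^k$, and $Q^*M=-MQ$ because $k$ is odd. Write
$L=S\bL S^{-1}$ with $\bL_j=b_j\bP_j^{2m_j}$. Since $Q$ commutes with
$L$, the variation of $S$ does not contribute to $\la Q\,\dt L\ra$, and
\[
\la Q\,\dt L\ra=b_i^{-1}\la\bP_i^{k-2m_i}\dt\bL_i\ra
=2m_i\la\bP_i^{k-1}\dt\bP_i\ra=\dt H_{i,k}.
\]
Substituting $\dt L=M^{-1}(\dt K-\dt M\,L)$, we find the self-adjoint
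gradient
\[
X=QM^{-1},\qquad Y=-LQM^{-1}.
\]
It satisfies $XK=P_i^k$, $XM=Q$ and $Z=QL-LQ=0$. Hence
\[
\cP_2(X,Y)=-(P_i^k)_-\cdot(K,M),\qquad \cP_1(X,Y)=-Q_-\cdot(K,M).
\]
The first vector is the flow \eqref{LaxKM}. With $k+2m_i$ in place of $k$
we have $Q=b_i^{-1}P_i^k$, so the second vector is $b_i^{-1}$ times the
same flow. This proves \eqref{rec}.

As $Z=0$ for all the Hamiltonians, their brackets \eqref{br1} and
\eqref{br2} vanish. On $\cN$ the operator $Q$ has order $k-2m_i$. For
$k<2m_i$ we get $Q_-\cdot(K,M)=Q\cdot(K,M)=0$, so $H_{i,k}$ is a Casimir
of the first bracket.

On $\cN$ we have $\sum_i(P_i)_+=D$, so $\sum_i\pd/\pd t_1^{(i)}=\pd_x$.
Thus $\sum_iH_{i,1}$ generates $\pd_x$ in the second bracket and zero in
the first. The first bracket is not zero, since $\sum_ib_iH_{i,2m_i+1}$
generates $\pd_x$ in it. The two brackets are therefore independent.
\end{prf}

\vskip 1ex
As in the scalar case, the Hamiltonian densities are tau-symmetric. If
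$A$ and $B$ commute, then $\res\,[A_+,B]=\res\,[B_+,A]$. Hence
$\pd(\mathrm{tr}\,\res\,P_i^k)/\pd t_l^{(j)}$ is symmetric in $(i,k)$ and
$(j,l)$.

\begin{exa}
For $N=1$ and $b_1=1$ we have $M=D$ and $K=DP_1^{2m_1}$. The tensors
\eqref{P1}, \eqref{P2} are then those found in \cite{Wu} for the
one-component BKP hierarchy.
\end{exa}

\begin{exa}
For $N=2$ and $p=1$ we may take $\gamma=\sqrt{-1}$. Then $J=0$ and
$T^*MT=D$. If $m_1=m_2=m$, the phase space is the affine space of
skew-adjoint $2\times2$ operators
\[
T^*KT=\diag(b_1,b_2)D^{2m+1}+O(D^{2m-1}).
\]
All flows and brackets of the two-component BKP hierarchy are polynomial
in the coefficients of this operator and their derivatives.
\end{exa}

\begin{exa}
For $p=0$ there are no gauge transformations. If
$\Phi=1+wD^{-1}+\cdots$, then $M=D+w^T-w$, and by \eqref{s1} the
off-diagonal entries of $w$ are linear combinations of the fields. With
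$\pd_i=\pd/\pd t_1^{(i)}$, they satisfy the Lam\'e equations \cite{MM}
\[
\pd_kw_{ij}=w_{ik}w_{kj},\qquad
\pd_iw_{ij}+\pd_jw_{ji}+\sum_{l\ne i,j}w_{li}w_{lj}=0
\]
for distinct $i,j,k$. Theorem~\ref{main} thus gives bihamiltonian
structures for the hierarchy of orthogonal curvilinear coordinates in any
dimension.
\end{exa}

\section{Reductions of the bihamiltonian structure}

Let $\cN_{\mathrm{red}}\subset\cN$ be defined by $K_-=0$. On it
$\Psi=\Phi e^\xi$ solves the differential spectral problem
\[
K\Psi=M\Psi\,\diag(b_1z^{2m_1},\dots,b_Nz^{2m_N}).
\]
We call this the $(2m_1,\dots,2m_N)$-reduction. A rescaling of $z$ in
each component preserves \eqref{bil} and makes every $b_i$ equal to $1$.
So the $b_i$ only record which combination of the first times serves as
$x$.

When $N=2p$ the matrix $\gamma$ is invertible, and $M^{-1}$ is a
differential operator. In that case $K_-=0$ is the usual constraint
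$L_-=0$. For $N=2$ and $(m_1,m_2)=(l-1,1)$ it is the reduction that
yields the Drinfeld-Sokolov hierarchy of type $D_l^{(1)}$ \cite{LWZ}.

\begin{thm}\label{redthm}
The set $\cN_{\mathrm{red}}$ is freely parametrized by
\begin{equation}\label{count}
\sum_{i,j=1}^N\max(m_i,m_j)+N(r-1)
\end{equation}
fields, and it is a Poisson submanifold of $\cN$ for both brackets. The
flows of all $N$ components restrict to local evolutionary equations for
these fields, and they satisfy \eqref{rec}.
\end{thm}
\begin{prf}
By Lemma~\ref{gauss} we can write $T^*KT=A^0+U$. Here $A^0\in\cO$ has the
same upper coordinates as $T^*KT$ and all other coordinates zero, while
$U$ is an arbitrary skew-adjoint operator of order at most $1$. The
condition $\beta=0$ involves only $\gamma$, $J$ and upper coordinates.

The operator $T^{-*}UT^{-1}$ runs through all skew-adjoint operators
whose upper left, off-diagonal and lower right blocks have orders at most
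$1$, $0$ and $-1$ respectively. Its differential part has $q^2+pq=qN$
free coefficients. Its negative part is an arbitrary skew-adjoint element
of $\cD_-$, so we may use $K_-$ as a coordinate in its place. Thus
$\cN_{\mathrm{red}}$ is cut out by the vanishing of some of the fields in
a new free system.

The remaining fields are the coordinates of $V$, the entries of $J$, the
upper coordinates other than the $pq$ eliminated ones, and the $qN$
coefficients above. Their number is
\[
\Big(pq-\frac{p(p+1)}2\Big)+\frac{q(q-1)}2
+\sum_i(m_i-1)+\sum_{i\prec j}(2m_i-1)-pq+qN,
\]
which equals \eqref{count}.

If $K$ and $M$ are differential operators, then so are $\dot K_\lambda$
and $\dot M$ in \eqref{sum}. The same is true of the gauge term
$\nu\cdot(K,M)$. Hence every Hamiltonian vector field of the pencil is
tangent to $\cN_{\mathrm{red}}$. The brackets therefore restrict, and so
do the flows \eqref{rec}.
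\end{prf}

\section{Concluding remarks}

We have shown that the BKP hierarchy with any number of components has
local bihamiltonian structures, and that each
$(2m_1,\dots,2m_N)$-reduction inherits one of them with all its flows.
Locality relies on the fact that every component takes part in the space
variable. For this reason our pencils for $N=2$ do not specialize to
those of \cite{WX,Wu}, where $x=t_1^{(1)}$. We have not determined how
the two families are related by a change of the space variable.

Two further questions are left open. The hierarchies of \cite{KL98,KL23}
also allow charged fermions, which are not treated here. It would also be
useful to compare the brackets of Theorem~\ref{redthm}, for unequal
$m_i$, with the orthogonal $W$-algebras of \cite{DKV18}.

\end{document}
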